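\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ccx}{\preccurlyeq_{\mathrm{ccx}}}
\newcommand{\bw}{\preccurlyeq_{\mathrm{B}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Correlation orders functional dependence in elliptical models:\\
from Chatterjee's rank correlation to Blackwell sufficiency}
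\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does a larger correlation parameter in an elliptical copula make the response more predictable? We answer this question at three levels, for any number of predictors.
First, Chatterjee's rank correlation $\xi$ is strictly increasing in the multiple correlation for \emph{every} elliptical copula.
Second, monotonicity holds in the conditional convex order for every unimodal generator, and can fail without unimodality.
Third, for a class of Gaussian scale mixtures that contains the Student-$t$ and all symmetric generalized hyperbolic distributions, less correlated predictors can be simulated from more correlated ones. These families are thus ordered by Blackwell sufficiency, and every dependence measure that obeys the data processing inequality is monotone in them.
In contrast, the Gaussian is the only light-tailed bivariate elliptical family with this property.
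For the Student-$t$ copula, the simulation is made explicit by an analogue of Mehler's formula, which also yields the maximal correlation for all degrees of freedom.
\end{abstract}

\section{Introduction}\label{sec:intro}

Elliptical copulas are standard models of dependence in risk management and multivariate statistics \cite{MFE}. Each is specified by a correlation matrix and a radial law, also called the generator. The most common examples come from Gaussian scale mixtures
\begin{equation}\label{eq:mix}
 (\XX,Y)\overset{d}{=}\sqrt S\,\mathbf N,
\end{equation}
where $\mathbf N$ is a centered Gaussian vector and $S>0$ is independent of $\mathbf N$. Inverse-gamma mixing gives the Student-$t$ copula, and generalized inverse Gaussian mixing gives the symmetric generalized hyperbolic copulas.

For a fixed generator, all measures of concordance increase with the correlation parameter $\rho$ \cite{DasGupta}. It is customary to read $|\rho|$ also as the strength with which one variable predicts the other, but this does not follow. Outside the Gaussian case, the predictor carries information about the scale of the response as well as its location. Conditional probabilities are then typically not monotone in the predictor (cf.\ \cite{RZ}), and comparison results based on stochastic monotonicity do not apply.

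We consider three increasingly demanding notions of predictive strength. The first is the dependence measure of Dette, Siburg and Stoimenov \cite{DSS}, Chatterjee \cite{Chatterjee}, and Azadkia and Chatterjee \cite{AC},
\begin{equation}\label{eq:xi}
 \xi(Y,\XX)=\frac{\int\Var(\PP(Y\ge y\mid\XX))\dd P^Y(y)}{\int\Var(\ind_{\{Y\ge y\}})\dd P^Y(y)}.
\end{equation}
The second is the conditional convex order of Ansari and Fuchs \cite{AF}. For $Y'\overset d=Y$, it is defined by
\[
 (Y',\XX')\ccx(Y,\XX)\quad\Longleftrightarrow\quad
 \PP(Y'\ge y\mid\XX')\le_{\mathrm{cx}}\PP(Y\ge y\mid\XX)\quad\text{for all }y\in\R,
\]
where $\le_{\mathrm{cx}}$ is the convex order. The third is sufficiency in the sense of Blackwell \cite{Blackwell}. We write
\[
 (Y',\XX')\bw(Y,\XX)
\]
if the two vectors can be realized with $Y'=Y$ and with $Y$ and $\XX'$ conditionally independent given $\XX$. In this case $\XX'$ is a \emph{garbling} of $\XX$: it can be simulated from $\XX$ without access to the response. The Bayes risk based on $\XX$ is then at most that based on $\XX'$ for every loss function, and every dependence measure satisfying the data processing inequality is ordered accordingly. By Jensen's inequality, $\bw$ implies $\ccx$, which in turn implies that the values of $\xi$ are ordered.

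Gaussian copulas are monotone in all three senses, since correlation can be lowered by adding independent noise. For the bivariate Student-$t$ copula, Fuchs \cite{Fuchs} derives explicit expressions for $\xi$ and deduces strict monotonicity in $|\rho|$ and in the degrees of freedom. The conditional convex order is verified for normal and Student-$t$ distributions in \cite{AF}. These arguments use the explicit conditional distributions of the two families. We are not aware of a corresponding result for general generators, nor of a result on sufficiency even for the bivariate Student-$t$ copula. Table~\ref{tab} summarizes our answers.

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
\textbf{Family} & \textbf{Chatterjee's} $\xi$ & \textbf{Order} $\ccx$ & \textbf{Order} $\bw$\\
 & Theorem~\ref{thm:xi} & Theorem~\ref{thm:ccx} & Theorems~\ref{thm:B}, \ref{thm:nec}\\
\midrule
Student-$t$ & yes \cite{Fuchs} & yes \cite{AF} & yes\\
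Generalized hyperbolic, lognormal mixture & yes & yes & yes\\
Exponential power, $\alpha\le1$ & yes & yes & yes\\
Exponential power, $\alpha>1$, $\alpha\ne2$ & yes & yes & no\\
Contaminated normal & yes & yes & no\\
Arbitrary elliptical & yes & not always & not always\\
\bottomrule
\end{tabular}
\caption{Monotonicity of bivariate elliptical families in $|\rho|$. All positive entries hold for any number of predictors.}
\label{tab}
\end{table}

Our first contribution is that $\xi$ is strictly increasing in the multiple correlation for every elliptical copula. No density, moment or shape assumption is needed. For unimodal generators we obtain the conditional convex order as well. This order fails for some generators, so that individual integrands in the numerator of \eqref{eq:xi} cannot be compared by convexity in general.

Our second contribution concerns sufficiency. We show that the scale mixture \eqref{eq:mix} is increasing in $\bw$ under a single condition on the score of the mixing density. The condition holds for all hyperbolically completely monotone densities. The proof rests on an integro-differential equation for the conditional distributions and on its maximum principle. Conversely, sufficiency forces the conditional distributions to be self-decomposable, which excludes all light-tailed families except the Gaussian.

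Finally, we describe the garbling explicitly for the Student-$t$ copula: it consists in running a Student diffusion for an independent random time. This diagonalizes the conditional expectation operator and gives the Student-$t$ counterpart of Gebelein's theorem \cite{Gebelein}. For $\nu\ge4$ degrees of freedom, for example, the maximal correlation equals $\max\{|\rho|,(1+(\nu-2)\rho^2)/(\nu-1)\}$.

Section~\ref{sec:main} states the ordering results, and Section~\ref{sec:t} treats the Student-$t$ copula. The proofs are collected in Sections~\ref{sec:proof2} and~\ref{sec:proof3}.

\section{Ordering elliptical copulas by their correlation}\label{sec:main}

Let $p\ge1$, and let $(X,\WW,Z)\in\R\times\R^{p-1}\times\R$ have a spherical distribution without an atom at the origin. For $p=1$, the component $\WW$ is absent. We keep this distribution fixed and set
\begin{equation}\label{eq:model}
 \XX=(X,\WW),\qquad Y_\rho=\rho X+\sqrt{1-\rho^2}\,Z,\qquad \rho\in[0,1].
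\end{equation}
The distribution function $F$ of $Y_\rho$ is continuous and does not depend on $\rho$.

Every elliptical vector $(\XX,Y)$ with continuous margins and positive definite scale matrix $\Sigma$ takes the form \eqref{eq:model} after an invertible affine transformation of $\XX$ and an increasing affine transformation of $Y$. The parameter is then the multiple correlation
\[
 \rho=\bigl(\Sigma_{Y\XX}\Sigma_{\XX\XX}^{-1}\Sigma_{\XX Y}/\Sigma_{YY}\bigr)^{1/2},
\]
which for $p=1$ is the absolute value of the correlation parameter. The three notions of Section~\ref{sec:intro} are unaffected by the probability integral transforms of continuous margins. Hence the results below apply to elliptical copulas with arbitrary continuous margins.

\subsection{Chatterjee's rank correlation and the conditional convex order}

\begin{theorem}[Strict monotonicity of $\xi$]\label{thm:xi}
For every $p\ge1$ and every spherical distribution in \eqref{eq:model}, the mapping $\rho\mapsto\xi(Y_\rho,\XX)$ is strictly increasing on $[0,1]$.
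\end{theorem}

Subvectors of equal length of an elliptical vector have the same generator. This gives the following consequence.

\begin{corollary}[Variable selection]\label{cor:select}
Suppose that $(X_1,\dots,X_d,Y)$ has continuous margins and an elliptical copula with positive definite correlation matrix $\Sigma$. For nonempty $I\subseteq\{1,\dots,d\}$, let $\rho_I$ be the multiple correlation of $Y$ on $\XX_I=(X_i)_{i\in I}$ computed from $\Sigma$. If $|I|=|J|$, then $\xi(Y,\XX_I)<\xi(Y,\XX_J)$ if and only if $\rho_I<\rho_J$.
\end{corollary}

The entries of $\Sigma$ are $\sin(\pi\tau_{ij}/2)$, where $\tau_{ij}$ is Kendall's tau \cite{LMS}. The $\xi$-optimal subset of any given size is therefore determined by pairwise Kendall's taus, without knowledge of the generator.

We call the model \emph{unimodal} if $(X,\WW,Z)$ has a density $g(\|\cdot\|^2)$ with $g$ nonincreasing. Every Gaussian scale mixture is unimodal.

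\begin{theorem}[Conditional convex order]\label{thm:ccx}
In a unimodal model, $(Y_{\rho'},\XX)\ccx(Y_\rho,\XX)$ for all $0\le\rho'\le\rho\le1$.
\end{theorem}

By \cite{AF}, Wasserstein correlations and rearranged dependence measures are then nondecreasing in $\rho$ as well. Unimodality cannot be dropped, so Theorem~\ref{thm:xi} is not a consequence of the conditional convex order.

\begin{example}[Two circles]\label{ex:circles}
Let $p=1$, and let $(X^2+Z^2)^{1/2}$ take the values $1$ and $2$ with equal probability. Let $\rho<1/2$. If $y$ is slightly smaller than $2$, the event $\{Y_\rho\ge y\}$ is a short arc of the outer circle, on which $Z>0$ and $X$ ranges over a short interval around $2\rho$. On this interval,
\[
 \PP(Y_\rho\ge y\mid X=x)=\frac12\Bigl(1+\sqrt{\tfrac{4-x^2}{1-x^2}}\Bigr)^{-1},
\]
and elsewhere the conditional probability vanishes. Its essential supremum is $1/6$ for $\rho=0$. For $0<\rho<1/2$ and $y$ close enough to $2$, it is smaller than $1/6$. Hence $(Y_0,X)\ccx(Y_\rho,X)$ fails.
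\end{example}

\subsection{Sufficiency}

Recall that a smooth function $\phi$ on $(0,\infty)$ is completely monotone if $(-1)^k\phi^{(k)}\ge0$ for all $k\ge0$. By Bernstein's theorem, these functions are the finite Laplace transforms of measures on $[0,\infty)$. The class is closed under finite pointwise limits.

\begin{theorem}[Blackwell order]\label{thm:B}
Let $(X,\WW,Z)=\sqrt S\,\mathbf N$, where $\mathbf N$ is standard normal in $\R^{p+1}$ and $S$ is independent of $\mathbf N$, with a smooth positive density $h$ on $(0,\infty)$. Suppose that
\begin{equation}\label{eq:cond}
 \lambda\longmapsto\frac{\mathrm d^2}{\mathrm d\lambda^2}\,\frac{h'(1/\lambda)}{h(1/\lambda)}\quad\text{is completely monotone.}
\end{equation}
Then $(Y_{\rho'},\XX)\bw(Y_\rho,\XX)$ for all $0\le\rho'\le\rho\le1$.
\end{theorem}

Under \eqref{eq:cond}, the subset with the largest $\rho_I$ in Corollary~\ref{cor:select} is thus optimal among subsets of its size for all loss functions at once.

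\begin{example}[Admissible mixing densities]\label{ex:h}
For the usual mixing laws, the function in \eqref{eq:cond} is as follows.
\begin{center}\small
\begin{tabular}{lll}
\toprule
Law of $S$ & $h(s)$, up to a constant & Function in \eqref{eq:cond}\\
\midrule
Generalized inverse Gaussian, $b,c\ge0$ & $s^{a-1}e^{-b/s-cs}$ & $2b$\\
Lognormal & $s^{-1}e^{-(\log s)^2/(2v)}$ & $1/(v\lambda)$\\
Beta-prime & $s^{a-1}(1+s)^{-a-b}$ & $2(a+b)(1+\lambda)^{-3}$\\
\bottomrule
\end{tabular}
\end{center}
The first row covers the Student-$t$ distributions for all $\nu>0$, as well as the Laplace, variance-gamma, hyperbolic and normal inverse Gaussian distributions. More generally, a hyperbolically completely monotone density has the form \cite[Chapter~5]{Bondesson}
\[
 h(s)=Cs^{a-1}h_1(s)h_2(1/s),\qquad h_i(s)=\exp\Bigl(-b_is+\int\log\frac{t+1}{t+s}\,\Gamma_i(\mathrm dt)\Bigr),
\]
with $b_i\ge0$ and measures $\Gamma_i$ satisfying $\int(1+t)^{-1}\Gamma_i(\mathrm dt)<\infty$. The function in \eqref{eq:cond} then equals
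\[
 2b_2+\int\frac{2t}{(1+t\lambda)^3}\,\Gamma_1(\mathrm dt)+\int\frac{2t^2}{(t+\lambda)^3}\,\Gamma_2(\mathrm dt),
\]
which is completely monotone.
\end{example}

\begin{remark}[Linear normal experiments]
Given $(Y_\rho,S)$, the vector $\XX$ is a linear normal experiment with unknown variance $S$. Let $\rho'<\rho<1$. By the theorem of Hansen and Torgersen \cite{HT}, a single garbling that lowers $\rho$ to $\rho'$ for every value of $S$ exists if and only if at least one predictor is given up. Theorem~\ref{thm:B} gives up no predictor, as is necessary for comparing bivariate copulas. It therefore cannot be proved by conditioning on $S$, and its validity depends on the law of $S$.
\end{remark}

\subsection{Limits of sufficiency}

A distribution $Q$ is self-decomposable if, for every $c\in(0,1)$, its characteristic function satisfies $\widehat Q(t)=\widehat Q(ct)\,\widehat Q_c(t)$ for some distribution $Q_c$.

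\begin{theorem}[Necessary condition]\label{thm:nec}
Let $p=1$, and suppose that $(Y_{\rho'},X)\bw(Y_\rho,X)$ for all $0\le\rho'\le\rho\le1$. Then the conditional distribution of $Z$ given $X=x$ is self-decomposable for $P^X$-almost every $x$. If, in addition, $\E\exp(c|Z|\log(1+|Z|))<\infty$ for all $c>0$, then $(X,Z)$ is Gaussian.
\end{theorem}

In particular, the ordering fails for all models with bounded support, and for all scale mixtures with bounded nonconstant $S$. We do not claim that \eqref{eq:cond} is necessary or that self-decomposability is sufficient. In the following family, however, the two conditions leave no gap.

\begin{corollary}[Exponential power distributions]\label{cor:power}
Let $p=1$, and let $(X,Z)$ have a density proportional to $\exp(-\|\cdot\|^\alpha)$ with $\alpha>0$. Then $(Y_\rho,X)$ is increasing in $\rho$ with respect to $\bw$ if and only if $\alpha\le1$ or $\alpha=2$.
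\end{corollary}

\section{The Student-$t$ copula}\label{sec:t}

For fixed degrees of freedom, Theorem~\ref{thm:B} leads to a complete description of the Blackwell order.

\begin{corollary}[Sufficiency under Student-$t$ dependence]\label{cor:t}
Let $(\XX,Y)$ and $(\XX',Y')$ be Student-$t$ vectors with the same degrees of freedom $\nu>0$, positive definite scale matrices and $Y\overset d=Y'$. Let $p,p'$ be the numbers of predictors and $\rho,\rho'$ the multiple correlations. Then $(Y',\XX')\bw(Y,\XX)$ if and only if $\rho'\le\rho$ and $p'\le p$.
\end{corollary}

In the rest of this section $p=1$, and $t_\nu(\mathbf0,\Sigma_\rho)$ denotes the standardized bivariate Student-$t$ distribution with correlation parameter $\rho\in[-1,1]$. Consider the diffusions
\begin{equation}\label{eq:sde}
 \mathrm dD_t=-(\nu-1)D_t\dd t+\sqrt{2(\nu+D_t^2)}\dd B_t,\qquad
 \mathrm dJ_t=(\nu-1)J_t\dd t+\sqrt{2(1-J_t^2)}\dd B'_t,
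\end{equation}
driven by independent Brownian motions, with $J$ stopped at $\pm1$. The first is the Student diffusion \cite{Wong,LS}. For every $\nu>0$ it is reversible with respect to the univariate law $t_\nu$.

\begin{theorem}[Mehler-type formula]\label{thm:mehler}
Let $\nu>0$ and $|\rho'|<\rho\le1$, and let $(X,Y)\sim t_\nu(\mathbf0,\Sigma_\rho)$ be independent of $(B,B')$. Start \eqref{eq:sde} at $D_0=X$ and $J_0=\rho'$, and put $\zeta=\inf\{t\ge0:|J_t|=\rho\}$. Then $\E\zeta<\infty$ and
\[
 \bigl(\sgn(J_\zeta)\,D_\zeta,\;Y\bigr)\sim t_\nu(\mathbf0,\Sigma_{\rho'}).
\]
\end{theorem}

For $\rho=1$ we have $Y=D_0$. Up to a random sign, every bivariate Student-$t$ vector therefore consists of two observations of a stationary Student diffusion, separated by an independent random time. In Mehler's formula for the Gaussian distribution, the diffusion is the Ornstein--Uhlenbeck process and the time is deterministic.

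Let $\rho_{\max}(\nu,\rho)$ denote the maximal correlation of $(X,Y)\sim t_\nu(\mathbf0,\Sigma_\rho)$, that is, the supremum of the correlations between nonconstant square integrable functions of $X$ and of $Y$. It depends only on the copula. Define
\[
 e_\nu(\rho)=
 \begin{cases}
 \dfrac{\Gamma(\frac12+\frac\nu4)^2}{\sqrt\pi\,\Gamma(\frac{\nu+1}2)}\;{}_2F_1\bigl(-\tfrac\nu4,-\tfrac\nu4;\tfrac12;\rho^2\bigr), & 0<\nu\le4,\\[3mm]
 \dfrac{1+(\nu-2)\rho^2}{\nu-1}, & \nu\ge4.
 \end{cases}
\]

\begin{theorem}[Maximal correlation]\label{thm:maxcor}
For $|\rho|<1$,
\[
 \rho_{\max}(\nu,\rho)=
 \begin{cases}
 e_\nu(\rho), & 0<\nu\le2,\\
 \max\{|\rho|,\,e_\nu(\rho)\}, & \nu>2,
 \end{cases}
\]
and this value is smaller than $1$.
\end{theorem}

For $\nu\ge4$, the Gaussian identity $\rho_{\max}=|\rho|$ thus holds if and only if $|\rho|\ge1/(\nu-2)$. A similar competition between linear and quadratic transformations appears in Buja's analysis of elliptical distributions with polynomial eigenfunctions \cite{Buja}. Here only finitely many polynomials are square integrable, and $e_\nu$ comes from the continuous spectrum when $\nu\le4$.

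\begin{remark}[Markov chains]
A stationary Markov chain generated by a Student-$t$ copula is reversible, so its maximal correlation at lag $n$ is exactly $\rho_{\max}(\nu,\rho)^n$. This gives the $\rho$-mixing rate for every $\nu>0$. Geometric $\rho$-mixing for $\nu>2$ was established in \cite{LP}; see also \cite{Beare}.
\end{remark}

\begin{remark}[Degrees of freedom]
Fix $0<\rho<1$. By \cite{Fuchs}, $\xi$ is strictly decreasing in $\nu$. On the other hand, the essential supremum of $\PP(Y\ge0\mid X)$ is $\PP(N\le\rho(1-\rho^2)^{-1/2}\chi_{\nu+1})$, where $N$ and $\chi_{\nu+1}$ are independent standard normal and chi variables. This is strictly increasing in $\nu$. Hence Student-$t$ copulas with the same $\rho$ and different $\nu$ are incomparable in $\ccx$ and in $\bw$.
\end{remark}

\section{Proofs of Section~\ref{sec:main}}\label{sec:proof2}

We use polar coordinates in the $(X,Z)$-plane. With $\rho=\cos\varphi$ and $\varphi\in[0,\pi/2]$,
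\begin{equation}\label{eq:polar}
 X=R\sin\Theta,\qquad Z=R\cos\Theta,\qquad Y_\rho=R\sin(\Theta+\varphi).
\end{equation}
Here $R>0$ almost surely, and $\Theta$ is uniform on the circle and independent of $(\WW,R)$. Write $t_+^{-1/2}=t^{-1/2}\ind_{\{t>0\}}$ and, for $a>0$,
\[
 k_a(x)=(a^2-x^2)_+^{-1/2},\qquad A_a(x)=\frac1\pi\int_0^xk_a(t)\dd t.
\]
The variable $a\sin\Theta$ has density $k_a/\pi$. Consequently,
\begin{equation}\label{eq:F}
 F-\tfrac12=\int A_b\,P^R(\mathrm db).
\end{equation}

Theorem~\ref{thm:xi} rests on two lemmas. The first shows that the conditional distribution function of the radius, as a function of the conditioning value, is again a positive mixture of the kernels $k_a$. Its proof adapts the classical fact that increasing concave functions preserve excessive functions.

\begin{lemma}\label{lem:ratio}
Let $r>0$, let $m_1$ be a finite measure on $(0,r]$, and let $m_2\ne0$ be a finite measure on $[r,\infty)$. Put $f_i=\int k_a\,m_i(\mathrm da)$. Then there is a $\sigma$-finite measure $n$ on $(0,r)$ such that
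\[
 \frac{f_1}{f_1+f_2}=\int k_a\,n(\mathrm da)\qquad\text{almost everywhere on }(-r,r).
\]
\end{lemma}

\begin{proof}
Let $g_i(t)=\int(t-r^2+a^2)_+^{-1/2}\,m_i(\mathrm da)$, so that $f_i(x)=g_i(r^2-x^2)$. Then $g_1$ vanishes on $(-\infty,0]$, and $g_2$ is positive, finite and nonincreasing on $(0,\infty)$. Define $u=g_1/(g_1+g_2)$ on $(0,\infty)$, with $u=1$ where $g_1=\infty$, and $u=0$ on $(-\infty,0]$.

Let $(T_\varepsilon)_{\varepsilon>0}$ be the stable subordinator with $\E e^{-\lambda T_\varepsilon}=e^{-\varepsilon\sqrt\lambda}$. Its densities $\eta_\varepsilon(t)=\varepsilon(4\pi t^3)^{-1/2}e^{-\varepsilon^2/(4t)}$ satisfy $\int_0^\infty\eta_v(t)\dd v=(\pi t)^{-1/2}$. By the convolution property,
\[
 \E(t-T_\varepsilon)_+^{-1/2}=\sqrt\pi\int_\varepsilon^\infty\eta_v(t)\dd v\le t_+^{-1/2},
\]
and hence $\E g_1(t-T_\varepsilon)\le g_1(t)$. For $t>0$, monotonicity of $g_2$ and Jensen's inequality now give
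\[
 \E u(t-T_\varepsilon)\le\E\,\frac{g_1(t-T_\varepsilon)}{g_1(t-T_\varepsilon)+g_2(t)}\le u(t).
\]
Let $\widehat u$ be the Laplace transform of $u$. We have shown that $\widehat u(\lambda)(1-e^{-\varepsilon\sqrt\lambda})/\varepsilon$ is the Laplace transform of a nonnegative function. Its limit $\sqrt\lambda\,\widehat u(\lambda)$ as $\varepsilon\downarrow0$ is therefore completely monotone, and so it is the Laplace transform of a measure $n_0$ on $[0,\infty)$. Since $\lambda^{-1/2}$ is the transform of $(\pi t)^{-1/2}$,
\[
 u(t)=\pi^{-1/2}\int(t-v)_+^{-1/2}\,n_0(\mathrm dv)\qquad\text{for almost every }t.
\]
Boundedness of $u$ forces $n_0(\{0\})=0$. For $t=r^2-x^2$, only values $v<r^2$ contribute, and the substitution $v=r^2-a^2$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:kernel}
For $0<a<r$ and $b>0$, the function
\[
 K_{a,b,r}(\varphi)=\int_{-\pi/2}^{\pi/2}A_b\bigl(r\sin(\theta+\varphi)\bigr)\,k_a(r\sin\theta)\dd\theta
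\]
is nondecreasing on $[0,\pi/2]$. It is strictly increasing if $b\ge r$.
\end{lemma}

\begin{proof}
By scaling, assume $r=1$, and write $K=K_{a,b,1}$. The function $\gamma\mapsto A_b(\sin\gamma)$ is absolutely continuous with derivative $c(\gamma)/\pi$, where $c(\gamma)=\cos\gamma\;k_b(\sin\gamma)$. Moreover, $k_a(\sin\theta)$ is integrable because $a<1$. By Fubini's theorem, $K$ is absolutely continuous and
\begin{equation}\label{eq:Kprime}
 \pi K'(\varphi)=\int_{-\pi/2}^{\pi/2}c(\theta+\varphi)\,k_a(\sin\theta)\dd\theta
\end{equation}
for almost every $\varphi\in(0,\pi/2)$. Fix such a $\varphi$.

Suppose first that $b\ge1$. Then $c(\gamma)=\omega(\cos\gamma)$ with the odd nondecreasing function $\omega(v)=v/\sqrt{b^2-1+v^2}$, $\omega(0)=0$. Since $\cos(\varphi+\theta)+\cos(\varphi-\theta)=2\cos\varphi\cos\theta\ge0$, we have $c(\varphi+\theta)+c(\varphi-\theta)\ge0$. Both terms are positive for $|\theta|<\pi/2-\varphi$. Symmetrizing \eqref{eq:Kprime} in $\theta$ yields $K'(\varphi)>0$.

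Now let $b<1$, and write $a=\sin\alpha$, $b=\sin\beta$ with $\alpha,\beta\in(0,\pi/2)$. The variable $\gamma=\theta+\varphi$ ranges effectively over $(\varphi-\alpha,\varphi+\alpha)\subset(-\pi/2,\pi)$. Within $(-\pi/2,\pi)$, the function $c$ is positive on $(-\beta,\beta)$, negative on $(\pi-\beta,\pi)$, and zero elsewhere. Put
\[
 \gamma_+=\varphi-\alpha,\qquad\gamma_-=\varphi+\alpha-\pi.
\]
If $\gamma_-\le-\beta$, the integrand in \eqref{eq:Kprime} is nonnegative. Otherwise, $\gamma_-<\gamma_+$ and $\gamma_-+\gamma_+=2\varphi-\pi<0$ give $-\beta<\gamma_-<\gamma_+<\beta$. We use $a^2-\sin^2(\gamma-\varphi)=\sin(\gamma-\gamma_+)\sin(\gamma-\gamma_-)$ and shift the negative part by $\pi$ to obtain
\[
 \pi K'(\varphi)=\Bigl(\int_{\gamma_+}^{\beta}-\int_{-\beta}^{\gamma_-}\Bigr)
 \frac{\cos\gamma\dd\gamma}{\sqrt{(b^2-\sin^2\gamma)\sin(\gamma-\gamma_+)\sin(\gamma-\gamma_-)}}.
\]
Substitute $\tan\gamma=\tan\beta\,\tanh w$, and let $w_\pm$ correspond to $\gamma_\pm$. With positive constants $C_\pm$,
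\[
 b^2-\sin^2\gamma=b^2\frac{\cos^2\gamma}{\cosh^2w},\qquad
 \sin(\gamma-\gamma_\pm)=C_\pm\frac{\cos\gamma}{\cosh w}\sinh(w-w_\pm),\qquad
 \mathrm d\gamma=\tan\beta\,\frac{\cos^2\gamma}{\cosh^2w}\dd w.
\]
Hence $K'(\varphi)$ is a positive multiple of
\[
 \Bigl(\int_{w_+}^{\infty}-\int_{-\infty}^{w_-}\Bigr)\frac{\cos\gamma(w)\dd w}{\sqrt{\sinh(w-w_+)\sinh(w-w_-)}}.
\]
The reflection $w^*=w_++w_--w$ exchanges the two ranges of integration and preserves the denominator. Since $\gamma\mapsto w$ is odd and increasing, $w_++w_-<0$. For $w>w_+$ we thus have both $w^*<-w$ and $w^*<w$, so that $|w^*|>|w|$. As $\cos\gamma(w)$ decreases in $|w|$, it follows that $K'(\varphi)\ge0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:xi}}]
Let $\widetilde Z$ be a conditionally independent copy of $Z$ given $\XX$, and put $\widetilde Y_\rho=\rho X+\sqrt{1-\rho^2}\,\widetilde Z$. With $G_y=\PP(Y_\rho\ge y\mid\XX)$, continuity of $F$ turns \eqref{eq:xi} into
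\[
 1-\xi(Y_\rho,\XX)=6\int\E[G_y(1-G_y)]\dd F(y)=3\,\E|F(Y_\rho)-F(\widetilde Y_\rho)|
 =6\,\E\bigl[(F(Y_\rho)-\tfrac12)\sgn(Z-\widetilde Z)\bigr].
\]
Let $m$ be the conditional law of $R$ given $\WW=\ww$. Given $\XX=(x,\ww)$, the radius has a law proportional to $k_a(x)\,m(\mathrm da)$, and $\sgn Z$ is an independent symmetric sign. For $r>0$, let $m_1$ and $m_2$ be the restrictions of $m$ to $(0,r)$ and $(r,\infty)$, each augmented by half of the atom of $m$ at $r$. Both are nonzero for $P^{(\WW,R)}$-almost every $(\ww,r)$. Denote the ratio $f_1/(f_1+f_2)$ of Lemma~\ref{lem:ratio} by $u_{\ww,r}$. By the symmetry of $\widetilde Z$,
\[
 \E[\sgn(Z-\widetilde Z)\mid\XX,Z]
 =\sgn(Z)\,\E\bigl[\ind_{\{|\widetilde Z|<|Z|\}}+\tfrac12\ind_{\{|\widetilde Z|=|Z|\}}\bigm|\XX,Z\bigr]
 =\sgn(Z)\,u_{\WW,R}(X).
\]
Insert \eqref{eq:polar}. The half circles $\{Z>0\}$ and $\{Z<0\}$ contribute equally, because $F-\frac12$ is odd and $u_{\ww,r}$ is even. Therefore
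\[
 1-\xi(Y_\rho,\XX)=\frac6\pi\,\E\int_{-\pi/2}^{\pi/2}\bigl(F(R\sin(\theta+\varphi))-\tfrac12\bigr)\,u_{\WW,R}(R\sin\theta)\dd\theta.
\]
Fix $(\WW,R)=(\ww,r)$. By \eqref{eq:F} and Lemma~\ref{lem:ratio}, the inner integral equals
\[
 \iint K_{a,b,r}(\varphi)\,n(\mathrm da)\,P^R(\mathrm db),
\]
where $n$ does not depend on $\varphi$. Fubini's theorem applies since $|A_b|\le\frac12$ and $u_{\ww,r}\le1$. For almost every $(\ww,r)$, we have $n\ne0$ and $P^R([r,\infty))>0$. By Lemma~\ref{lem:kernel}, the inner integral is then strictly increasing in $\varphi$, and so is its expectation. Since $\rho=\cos\varphi$, the theorem follows.
\end{proof}

The next proof starts from the characterization of $\ccx$ in \cite{AF} through the concordance of the response and its conditional rank. In the model \eqref{eq:model}, this rank does not depend on $\rho$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ccx}}]
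Let $V$ be the conditional distribution function of $Z$ given $\XX$, evaluated at $Z$. Then $V$ is uniform on $(0,1)$ and independent of $\XX$. Fix $y\in\R$ and put $G_\rho=\PP(Y_\rho\ge y\mid\XX)$. The events $\{Y_\rho\ge y\}$ and $\{V\ge1-G_\rho\}$ coincide almost surely. Hence
\begin{equation}\label{eq:stoploss}
 \E\min\{G_\rho,t\}=\PP(Y_\rho\ge y,\;V\ge1-t),\qquad t\in(0,1).
\end{equation}
Since $\E G_\rho$ does not depend on $\rho$, it suffices to show that \eqref{eq:stoploss} is nondecreasing in $\varphi$.

Condition on $(\WW,R)=(\ww,r)$ and write $g_\ww(s)=g(\|\ww\|^2+s)$. Then $2V-1=\sgn(Z)\,I_1/(I_1+I_2)$, where
\[
 I_1=\int_0^{|Z|}g_\ww(X^2+z^2)\dd z,\qquad
 I_2=\int_{|Z|}^\infty g_\ww(X^2+z^2)\dd z=\int_{r^2}^\infty\frac{g_\ww(s)}{2\sqrt{s-X^2}}\dd s.
\]
Because $X^2=r^2-Z^2$ and $g$ is nonincreasing, $I_1$ is nondecreasing in $|Z|$, while $I_2$ is nonincreasing in $|Z|$. Thus $V$ is a nondecreasing function of $Z=r\cos\Theta$, and $\{V\ge1-t\}$ is an arc centered at $\Theta=0$. By \eqref{eq:polar}, $\{Y_\rho\ge y\}$ is an arc centered at $\Theta=\pi/2-\varphi$. Neither length depends on $\varphi$, and the overlap of two arcs cannot decrease when their centers move closer. Integration over $(\ww,r)$ completes the proof.
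\end{proof}

We turn to Theorem~\ref{thm:B}. In the next three lemmas, $p=1$ and \eqref{eq:cond} holds. Define
\[
 q(\lambda)=\lambda^{-3/2}h(1/\lambda),\qquad
 L(d)=\int_0^\infty e^{-d\lambda}q(\lambda)\dd\lambda,\qquad
 \Psi(\lambda)=-\frac{(\lambda^2q(\lambda))'}{q(\lambda)}=\frac{h'(1/\lambda)}{h(1/\lambda)}-\frac\lambda2.
\]
Since $\lambda^{-1/2}q(\lambda)$ is the density of $1/S$, the function $\lambda^je^{-d\lambda}q(\lambda)$ is integrable for all $j\ge0$ and $d>0$. Condition \eqref{eq:cond} says that $\Psi''$ is completely monotone.

\begin{lemma}\label{lem:LK}
\emph{(i)} There are $c_0,c_1\in\R$, $c_2\ge0$ and a measure $\Pi$ on $(0,\infty)$ with $\int\min\{1,t^2\}\,\Pi(\mathrm dt)<\infty$ such that
\[
 \Psi(\lambda)=c_0+c_1\lambda+c_2\lambda^2+\int\bigl(e^{-\lambda t}-1+\lambda t\ind_{\{t\le1\}}\bigr)\,\Pi(\mathrm dt).
\]
In particular, $|\Psi(\lambda)|\le C(1+\lambda^2)$.

\emph{(ii)} For every $c>1$, the function $\lambda\mapsto q(c\lambda)/q(\lambda)$ is completely monotone.
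\end{lemma}

\begin{proof}
Let $\chi(\lambda)=\Psi(\lambda)/\lambda$. Then $(\lambda^2\chi')'=\lambda\Psi''\ge0$, so $b=\lim_{\lambda\downarrow0}\lambda^2\chi'(\lambda)$ exists in $[-\infty,\infty)$. Suppose that $b<0$. Then $\chi(\lambda)\ge\varepsilon/\lambda$ near $0$ for some $\varepsilon>0$. Since $\chi(\lambda)/\lambda=-(\log(\lambda^2q(\lambda)))'$, this gives $\lambda^2q(\lambda)\ge Ce^{\varepsilon/\lambda}$ near $0$ with $C>0$, contradicting the integrability of $q$ there. Hence $b\ge0$. It follows that $\int_0^1\lambda\Psi''(\lambda)\dd\lambda<\infty$ and that
\[
 \chi'(\lambda)=\frac b{\lambda^2}+\int_0^1v\,\Psi''(v\lambda)\dd v
\]
is completely monotone.

By Bernstein's theorem, $\Psi''(\lambda)=2c_2+\int e^{-\lambda t}t^2\,\Pi(\mathrm dt)$ for some $c_2\ge0$ and a measure $\Pi$ on $(0,\infty)$. The integral $\int_0^1\lambda t^2e^{-\lambda t}\dd\lambda$ is comparable to $\min\{1,t^2\}$, so $\Pi$ has the stated integrability. Integrating twice proves (i). Next,
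\[
 -\frac{\mathrm d}{\mathrm d\lambda}\log\frac{q(c\lambda)}{q(\lambda)}=\frac{\chi(c\lambda)-\chi(\lambda)}\lambda=\int_1^c\chi'(v\lambda)\dd v
\]
is completely monotone. By Leibniz's rule and induction, a positive function whose negative logarithmic derivative is completely monotone is itself completely monotone. This proves (ii).
\end{proof}

For $\mu\in\R$ and $d,s>0$, consider the normal mixture
\[
 \pi_{\mu,d,s}=\frac1{L(d)}\int_0^\infty N(\mu,s/\lambda)\,e^{-d\lambda}q(\lambda)\dd\lambda.
\]
The mapping $(\mu,d)\mapsto\pi_{\mu,d,s}$ extends weakly continuously to $d=0$. If $L(0)<\infty$, the same formula applies. If $L(0)=\infty$, the mixing law escapes to $\lambda=\infty$ and $\pi_{\mu,0,s}=\delta_\mu$. As $d\to\infty$, the mixing law concentrates at $\lambda=0$ because $q>0$. The mass of any compact set under $\pi_{\mu,d,s}$ then tends to zero, uniformly in $\mu$. By Bayes' formula, the conditional law of $Y_\rho$ given $X=x$ is
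\[
 \pi^\rho_x=\pi_{\rho x,\;x^2/2,\;1-\rho^2}.
\]
The key step is to express each conditional law at the smaller correlation as a mixture of those at the larger one.

\begin{lemma}\label{lem:sweep}
Let $0\le\rho'<\rho<1$ and $x'\ne0$. Then $\pi^{\rho'}_{x'}=\int\pi_x^\rho\,m(\mathrm dx)$ for some probability measure $m$ on $\R$.
\end{lemma}

\begin{proof}
Let $\psi$ be the sum of a constant $\psi(\infty)$ and a smooth function with compact support. Suppose that $\int\psi\dd\pi^\rho_x\ge0$ for all $x\in\R$. We show in Steps 1--3 that $\int\psi\dd\pi^{\rho'}_{x'}\ge0$. Put $s=1-\rho^2$ and, with $N$ standard normal,
\[
 H(\mu,\lambda)=\E\,\psi\bigl(\mu+\sqrt{s/\lambda}\,N\bigr),\qquad
 V(\mu,d)=\int_0^\infty H(\mu,\lambda)\,e^{-d\lambda}q(\lambda)\dd\lambda,\qquad
 U(\mu,d)=\int\psi\dd\pi_{\mu,d,s}.
\]
For $d>0$, the function $V$ is smooth and $U=V/L$.

\emph{Step 1: an integro-differential equation.}
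The heat equation gives $\frac s2\partial_\mu^2H=-\lambda^2\partial_\lambda H$. For $d>0$, the function $j(\lambda)=\lambda^2q(\lambda)e^{-d\lambda}$ has derivative $-(\Psi(\lambda)+d\lambda^2)q(\lambda)e^{-d\lambda}$, which is integrable by Lemma~\ref{lem:LK}(i). Thus $j$ has limits at $0$ and $\infty$. Both vanish, because $j(\lambda)/\lambda$ is integrable. Integration by parts yields
\[
 \frac s2\,\partial_\mu^2V(\mu,d)=-\int_0^\infty H(\mu,\lambda)\,\bigl(\Psi(\lambda)+d\lambda^2\bigr)\,e^{-d\lambda}q(\lambda)\dd\lambda.
\]
By Lemma~\ref{lem:LK}(i) and Fubini's theorem, this is the equation $\mathcal LV=0$, where
\[
 \mathcal L\Phi=\frac s2\,\partial_\mu^2\Phi+(d+c_2)\,\partial_d^2\Phi-c_1\partial_d\Phi+c_0\Phi
 +\int\bigl(\Phi(\mu,d+t)-\Phi-t\ind_{\{t\le1\}}\partial_d\Phi\bigr)\,\Pi(\mathrm dt).
\]
The choice $\psi=1$ gives $\mathcal LL=0$, and hence $\mathcal L(\mu^2L)=sL>0$.

\emph{Step 2: a maximum principle.}
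Let $\Omega=\{(\mu,d):d\ge\mu^2/(2\rho^2)\}$. Its boundary consists of the points $(\rho x,x^2/2)$, where $U\ge0$ by assumption. Moreover, $U$ is continuous on $\Omega$ and converges to $\psi(\infty)$ as $d\to\infty$, uniformly in $\mu$. In particular, $\psi(\infty)\ge0$. We claim that $U\ge0$ on $\Omega$.

Let $\varepsilon>0$, and choose $M>0$ such that $U\ge-\varepsilon$ on $\Omega\cap\{|\mu|\ge M\}$. On $\Omega_M=\Omega\cap\{|\mu|\le M\}$, consider $U_\varepsilon=U-\varepsilon\mu^2/M^2$. This function is at least $-2\varepsilon$ on the boundary of $\Omega_M$ and for large $d$. If its infimum $\kappa$ were smaller than $-2\varepsilon$, it would therefore be attained at an interior point. The function $\Phi=(U_\varepsilon-\kappa)L$ would vanish at that point and be nonnegative in the interior of $\Omega_M$, which is stable under increasing $d$. At that point, the first derivatives of $\Phi$ would vanish, and the second derivatives and the integral in $\mathcal L\Phi$ would be nonnegative. This contradicts $\mathcal L\Phi=-\varepsilon sL/M^2<0$. Hence $U\ge-2\varepsilon$ on $\Omega$, and the claim follows.

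\emph{Step 3: change of scale.}
Let $c=(1-\rho'^2)/s>1$, $\mu=\rho'x'$ and $d=x'^2/2$. By Lemma~\ref{lem:LK}(ii), $q(c\lambda)=q(\lambda)\int e^{-t\lambda}\,n(\mathrm dt)$ for a measure $n$ on $[0,\infty)$. Replacing $\lambda$ by $c\lambda$ in the definition of $\pi_{\mu,d,cs}$, we obtain
\[
 L(d)\int\psi\dd\pi^{\rho'}_{x'}=c\int_0^\infty H(\mu,\lambda)\,e^{-cd\lambda}q(c\lambda)\dd\lambda=c\int V(\mu,cd+t)\,n(\mathrm dt).
\]
The case $\psi=1$ justifies the use of Fubini's theorem. All points $(\mu,cd+t)$ lie in $\Omega$, so the right-hand side is nonnegative by Step 2.

\emph{Step 4: separation.}
Let $\overline\R=\R\cup\{\infty\}$ be the one-point compactification, and set $\pi^\rho_\infty=\delta_\infty$. Then $x\mapsto\pi_x^\rho$ is weakly continuous on $\overline\R$. Hence the mixtures $\int\pi^\rho_x\,m(\mathrm dx)$, with $m$ a probability measure on $\overline\R$, form a compact convex set. If $\pi^{\rho'}_{x'}$ were outside this set, the Hahn--Banach theorem would provide $\psi\in C(\overline\R)$ with $\int\psi\dd\pi^{\rho'}_{x'}<0<\min_x\int\psi\dd\pi^\rho_x$. By uniform approximation, $\psi$ could be taken of the form considered above, contradicting Step 3. So $\pi^{\rho'}_{x'}$ is such a mixture. It has no mass at $\infty$, and thus $m(\{\infty\})=0$.
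\end{proof}

To obtain a garbling, the mixing measures must also average to the law of $X$. This follows from a uniqueness property.

\begin{lemma}\label{lem:unique}
Let $0<\rho<1$. If a probability measure $m$ satisfies $\int\pi^\rho_x\,m(\mathrm dx)=P^{Y_\rho}$, then $m=P^X$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the random density of $N(\sqrt{\rho S}\,N_0,(1-\rho)S)$, where $N_0$ is standard normal and independent of $S$. Then $f(x)=\E\gamma(x)$ is the common density of $X$ and $Y_\rho$, and $f_2(x,y)=\E[\gamma(x)\gamma(y)]$ is their joint density. The function $f$ is continuous with values in $(0,\infty]$ and is finite except possibly at $0$. If $f(0)=\infty$, then $\pi^\rho_0=\delta_0$, and so $m(\{0\})=0$.

Put $\alpha(\mathrm dx)=m(\mathrm dx)/f(x)$. By assumption, $\int f_2(x,y)\,\alpha(\mathrm dx)=f(y)$ for almost every $y$. The left-hand side is lower semicontinuous by Fatou's lemma, so it is at most $f(y)$ for every $y$. The random variable $\Lambda=\int\gamma\dd\alpha$ therefore satisfies
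\[
 \E\Lambda=\int f\dd\alpha=1,\qquad\E\Lambda^2=\iint f_2(x,y)\,\alpha(\mathrm dx)\,\alpha(\mathrm dy)\le\int f\dd\alpha=1.
\]
Hence $\Lambda=1$ almost surely. For some $v>0$, the convolution of $\alpha$ with the $N(0,v)$ density thus equals $1$ almost everywhere. Consequently, $e^{-x^2/(2v)}\alpha(\mathrm dx)$ and $e^{-x^2/(2v)}\dd x$ have the same two-sided Laplace transform almost everywhere, and by convexity everywhere. So $\alpha$ is Lebesgue measure, that is, $m=P^X$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:B}}]
The cases $\rho'=\rho$ and $\rho=1$ are trivial, since in the latter the response is a function of $\XX$. Let $\rho'<\rho<1$, and suppose first that $p=1$.

The pairs $(x',m)$ with $x'\ne0$ and $\pi^{\rho'}_{x'}=\int\pi^\rho_x\,m(\mathrm dx)$ form a Borel set, whose sections are nonempty by Lemma~\ref{lem:sweep}. The Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris} provides a universally measurable selection $x'\mapsto m_{x'}$. Generate successively
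\[
 X'\sim P^X,\qquad(X^*\mid X')\sim m_{X'},\qquad(Y\mid X',X^*)\sim\pi^\rho_{X^*}.
\]
Given $X'$, the variable $Y$ has law $\pi^{\rho'}_{X'}$. Hence $(Y,X')\overset d=(Y_{\rho'},X)$, and in particular $Y\overset d=Y_\rho$. Lemma~\ref{lem:unique}, applied to the law of $X^*$, gives $X^*\sim P^X$ and thus $(Y,X^*)\overset d=(Y_\rho,X)$. By construction, $Y$ and $X'$ are conditionally independent given $X^*$.

Now let $p>1$. Given $\WW=\ww\ne\mathbf0$, the pair $(X,Z)$ is a Gaussian scale mixture with mixing density proportional to $h(s)s^{-(p-1)/2}e^{-\|\ww\|^2/(2s)}$. This modification adds the constant $\|\ww\|^2$ to the function in \eqref{eq:cond}, so the condition is preserved. The conditional laws depend continuously on $\ww$, and the selection can therefore be made jointly in $(\ww,x')$. Carrying out the construction conditionally on $\WW$ exhibits $(X',\WW)$ as the required garbling of $(X^*,\WW)$.
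\end{proof}

Near $\rho=1$, the model resembles a location experiment. The following argument is a local version of the classical link between sufficiency and convolution in such experiments; see \cite{Torgersen}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:nec}}]
Let $Q_x$ be the conditional law of $Z$ given $X=x$. Fix $c\in(0,1)$, let $\sigma_n\downarrow0$ in $(0,1)$, and put $\rho_n=(1-c^2\sigma_n^2)^{1/2}$ and $\rho_n'=(1-\sigma_n^2)^{1/2}$. By assumption, there are copies $(X_n,Z_n)$ and $(X_n',Z_n')$ of $(X,Z)$ such that
\[
 \rho_nX_n+c\sigma_nZ_n=\rho_n'X_n'+\sigma_nZ_n'
\]
and such that $Z_n$ and $X_n'$ are conditionally independent given $X_n$. It follows that $X_n-X_n'\to0$ in probability. Moreover, $\Delta_n=Z_n'-cZ_n$ is a tight sequence, and $\Delta_n$ is a function of $(X_n,X_n')$. For bounded uniformly continuous $b$ and $t\in\R$,
\[
 \E[b(X)\widehat Q_X(t)]=\E[b(X_n)e^{itZ_n'}]+o(1)=\E\bigl[b(X_n)\,\widehat Q_{X_n}(ct)\,e^{it\Delta_n}\bigr]+o(1).
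\]
Along a subsequence, $(X_n,\Delta_n)$ converges in law to some $(X,\Delta)$. The law of $X_n$ is fixed, and $x\mapsto\widehat Q_x(ct)$ can be approximated in $L^1(P^X)$ by bounded continuous functions. We may therefore pass to the limit and obtain
\[
 \widehat Q_x(t)=\widehat Q_x(ct)\,\E[e^{it\Delta}\mid X=x]
\]
for almost every $x$. Outside a single null set, such a factorization holds for all rational $c$ and $t$. It extends to all $t$ by continuity, and to all $c\in(0,1)$ by tightness of the second factors. Thus $Q_x$ is self-decomposable.

Self-decomposable laws are infinitely divisible, and an infinitely divisible law with $\int e^{c|z|\log(1+|z|)}\,Q(\mathrm dz)<\infty$ for all $c>0$ is Gaussian \cite[Proposition~15.5 and Theorem~26.1]{Sato}. Under the moment assumption, we conclude that $Q_x=N(0,v(x))$ for almost every $x$. Here $v(x)>0$ because $\PP(Z=0)=0$. Hence $(X,Z)$ has a density, necessarily of the form $g(x^2+z^2)$. For $P^X$-almost every $x$, the function $\log g$ is affine almost everywhere on $(x^2,\infty)$. As $P^X$ charges every neighborhood of $0$, it is affine almost everywhere on $(0,\infty)$, and $(X,Z)$ is Gaussian.
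\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:power}}]
The case $\alpha=2$ is the Gaussian one, and all other $\alpha>1$ are excluded by Theorem~\ref{thm:nec}. For $\alpha\le1$, write $e^{-r^\alpha}=\int_0^\infty e^{-r^2t}\eta(t)\dd t$, where $\eta$ is the positive stable density of index $\alpha/2$. The model is thus a Gaussian scale mixture with $h(s)$ proportional to $s^{-1}\eta(1/(2s))$. Positive stable densities of index at most $1/2$ are hyperbolically completely monotone \cite{BS}. This property is preserved under scaling and inversion of the argument and under multiplication by powers \cite[Chapter~5]{Bondesson}. The assertion follows from Example~\ref{ex:h} and Theorem~\ref{thm:B}.
\end{proof}

\section{Proofs of Section~\ref{sec:t}}\label{sec:proof3}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:t}}]
Bring both vectors into the form \eqref{eq:model}. If $\rho'\le\rho$ and $p'\le p$, delete $p-p'$ coordinates of $\WW$ and apply Theorem~\ref{thm:B}.

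Conversely, suppose that $\XX'$ is a garbling of $\XX$. The best guess of $\sgn Y$ from $\XX$ is $\sgn X$, which is correct with probability $\frac12+\frac1\pi\arcsin\rho$. Garbling cannot increase this probability, so $\rho'\le\rho$. Given $\XX$, the response has a Student-$t$ distribution with $\nu+p$ degrees of freedom. Hence $y^{\nu+p}\,\PP(Y>y\mid\XX)$ has a positive limit as $y\to\infty$. Since $\PP(Y>y\mid\XX')=\E[\PP(Y>y\mid\XX)\mid\XX']$, Fatou's lemma shows that $y^{\nu+p}\,\PP(Y>y\mid\XX')$ has a positive lower limit along the integers. This forces $p'\le p$.
\end{proof}

For $r\in[-1,1]$, let $T_r\psi(x)=\E[\psi(Y)\mid X=x]$ under $t_\nu(\mathbf0,\Sigma_r)$. Write $e^{-tA}$ for the transition semigroup of the Student diffusion on $L^2(t_\nu)$. The operator
\[
 A=-(\nu+x^2)\,\partial_x^2+(\nu-1)\,x\,\partial_x
\]
is self-adjoint and nonnegative, and it commutes with the reflection $x\mapsto-x$.

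\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mehler}}]
The generator $(1-r^2)\partial_r^2+(\nu-1)r\partial_r$ of $J$ maps the function $\sqrt{1-r^2}$ to
\[
 -\frac{1+(\nu-1)r^2}{\sqrt{1-r^2}}\le-\min\{1,\nu\}.
\]
Dynkin's formula gives $\E\zeta\le1/\min\{1,\nu\}$.

Let $\psi$ be bounded and continuous. Then $U(x,r)=T_r\psi(x)$ is bounded and continuous on $\R\times[-1,1]$, and $U(x,-r)=U(-x,r)$. For $|r|<1$, the conditional density of $Y$ given $X=x$ is
\[
 y\longmapsto C_\nu\,\frac{\delta^{\nu+1}}{(\delta^2+(y-\mu)^2)^{(\nu+2)/2}},\qquad\mu=rx,\quad\delta=\sqrt{(1-r^2)(\nu+x^2)}.
\]
As a function of $(\mu,\delta)$, this is the Poisson kernel of the equation $\operatorname{div}(\delta^{-\nu}\nabla U)=0$ in the upper half-plane; cf.\ \cite{MO,CS}. The equation holds for every $\nu>0$ by direct differentiation. Put $x=\sqrt\nu\sinh u$ and $r=\cos\varphi$ with $\varphi\in(0,\pi)$. Then
\[
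 \mu+i\delta=\sqrt\nu\,\sinh(u+i\varphi),\qquad\delta=\sqrt\nu\cosh u\,\sin\varphi.
\]
This change of variables is conformal, so it preserves the form of the equation. We obtain $U_{uu}-\nu\tanh u\;U_u+U_{\varphi\varphi}-\nu\cot\varphi\;U_\varphi=0$, that is,
\[
 (\nu+x^2)\,U_{xx}-(\nu-1)\,x\,U_x+(1-r^2)\,U_{rr}+(\nu-1)\,r\,U_r=0.
\]
By It\^o's formula, $U(D_{t\wedge\zeta},J_{t\wedge\zeta})$ is a bounded martingale. Optional stopping yields
\begin{equation}\label{eq:factor}
 T_{\rho'}=KT_\rho,\qquad\text{where}\quad Kb(x)=\E\bigl[b(\sgn(J_\zeta)D_\zeta)\bigm|D_0=x\bigr].
\end{equation}
Since $J$ is independent of $D$, the operator $K$ is a mixture of the operators $e^{-tA}$ and of their compositions with the reflection. It is therefore self-adjoint. For bounded measurable $b$,
\[
 \E[b(\sgn(J_\zeta)D_\zeta)\,\psi(Y)]=\langle Kb,T_\rho\psi\rangle=\langle b,KT_\rho\psi\rangle=\langle b,T_{\rho'}\psi\rangle,
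\]
which is the assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:maxcor}}]
By symmetry, assume $\rho\ge0$. The maximal correlation is the norm of $T_\rho$ on the centered functions in $L^2(t_\nu)$. Start $J$ at $\rho$, and let $\zeta$ be its exit time from $(-1,1)$. As $T_1$ is the identity, \eqref{eq:factor} shows that $T_\rho=w_+(A)$ on even functions and $T_\rho=w_-(A)$ on odd functions, where
\[
 w_+(\lambda)=\E e^{-\lambda\zeta},\qquad w_-(\lambda)=\E[J_\zeta e^{-\lambda\zeta}].
\]
Paths that visit $0$ contribute nothing to $w_-$, by symmetry and the strong Markov property. All other paths end at $1$. Thus $0\le w_-\le w_+$, and both functions are continuous and nonincreasing on $[0,\infty)$.

The substitution $x=\sqrt\nu\sinh u$, followed by multiplication with $(\cosh u)^{-\nu/2}$, transforms $A$ into the P\"oschl--Teller operator
\[
 -\frac{\mathrm d^2}{\mathrm du^2}+\frac{\nu^2}4-\frac{\frac\nu2(\frac\nu2+1)}{\cosh^2u}\qquad\text{on }L^2(\R),
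\]
which is essentially self-adjoint on test functions. Its spectrum is classical; see \cite[\S23]{LL} and \cite{Wong}. The essential spectrum is $[\nu^2/4,\infty)$ on both the even and the odd subspace. Below it lie the simple eigenvalues $j(\nu-j)$, for integers $0\le j<\nu/2$, with eigenfunctions of parity $(-1)^j$. The bottom of the spectrum is therefore $\lambda_1$ on odd functions and $\lambda_2$ on centered even functions, where
\[
 \lambda_i=j_i(\nu-j_i),\qquad j_i=\min\{i,\nu/2\}.
\]
By the spectral theorem,
\[
 \rho_{\max}(\nu,\rho)=\max\{w_-(\lambda_1),\,w_+(\lambda_2)\}.
\]
This is smaller than $1$, since $\zeta>0$ and $\lambda_i>0$. If $\nu\le2$, then $\lambda_1=\lambda_2$ and the maximum is $w_+(\lambda_2)$. If $\nu>2$, then $\lambda_1=\nu-1$, and optional stopping of the bounded martingale $e^{-(\nu-1)(t\wedge\zeta)}J_{t\wedge\zeta}$ gives $w_-(\lambda_1)=\rho$.

It remains to compute $w_+(\lambda_2)$. By the hypergeometric differential equation, the function
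\[
 \phi(r)={}_2F_1\bigl(-\tfrac{j_2}2,-\tfrac{\nu-j_2}2;\tfrac12;r^2\bigr)
\]
solves $(1-r^2)\phi''+(\nu-1)r\phi'=\lambda_2\phi$. It is even, and it is continuous on $[-1,1]$ because its parameter excess $(\nu+1)/2$ is positive. Optional stopping gives $\phi(\rho)=\phi(1)\,w_+(\lambda_2)$. For $\nu\ge4$, we have $\phi(r)=1+(\nu-2)r^2$. For $\nu\le4$, Gauss's summation formula gives $\phi(1)=\sqrt\pi\,\Gamma(\frac{\nu+1}2)/\Gamma(\frac12+\frac\nu4)^2$. In both cases, $w_+(\lambda_2)=e_\nu(\rho)$.
\end{proof}

\end{document}
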